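\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\M}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\sym}{sym}

\title{Freedom theorems for products of groups without solubility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}
\noindent By Magnus's Freiheitssatz \cite{Mg}, in a group with generators $x_1,\ldots,x_n$ and one relator $r$, the elements $x_1,\ldots,x_{n-1}$ form a basis of a free subgroup unless $r$ is conjugate to a nontrivial word in them. Analogues are known in soluble and nilpotent varieties \cite{Rm}, in $\mathfrak N_c\mathfrak A$ \cite{Ya}, and in polynilpotent varieties \cite{Km}. Krasnikov \cite{Kr1,Kr2} considered, more generally, polynilpotent series of a normal subgroup of a free group or of a free product.

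Throughout, $F=A_1*\cdots*A_n$ and $N$ is a normal subgroup of $F$ such that
\[
\text{for each $i$, either $N\cap A_i=1$ or $A_i$ is infinite cyclic.}
\]
For $J\subseteq\{1,\ldots,n\}$, let $H_J$ be the subgroup generated by the $A_i$ with $i\in J$. We fix positive integers $c_1,c_2,\ldots$ and consider the series
\begin{equation}\label{series}
N=N_{11}\geqslant\ldots\geqslant N_{1,c_1+1}=N_{21}\geqslant\ldots\geqslant N_{2,c_2+1}=N_{31}\geqslant\ldots,
\end{equation}
where $N_{kl}=\gamma_lN_{k1}$ is the $l$-th term of the lower central series of $N_{k1}$. We abbreviate $N_{k1}$ to $N_k$.

Let $\cC$ be the class of torsion-free groups that have an elementary amenable normal subgroup with right-orderable quotient. It contains all right-orderable groups and all torsion-free soluble groups. It is closed under subgroups, finite direct products, and extensions with torsion-free nilpotent kernel. For one relator we prove the following.

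\begin{theorem}\label{one}
Let $F/N\in\cC$ and $H=H_J$. Suppose that the right cosets of $HN/N$ in $F/N$ admit a linear order invariant under right multiplication. Let $r\in N_{1t}\setminus N_{1,t+1}$, $t\leqslant c_1$, and let $R$ be the normal closure of $r$ in $F$. Then $H\cap RN_{kl}=H\cap N_{kl}$ for all terms of {\rm(\ref{series})} if and only if $r$ is not conjugate modulo $N_{1,t+1}$ to an element of $H$.
\end{theorem}

In \cite[Theorem 1]{Kr2} this is proved for $J=\{1,\ldots,n-1\}$, $n>2$, when $F/N$ has a two-sided order and $N$ is invariant under all \emph{elementary} endomorphisms (those which kill some factors and fix the others). Under those assumptions $HN/N$ has a normal complement, whose order gives the required order on cosets. Some condition on the cosets is needed: the example in \S2 shows that ``orderable'' cannot simply be replaced by ``right-orderable'' in \cite[Theorem 1]{Kr2}.

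Romanovskii \cite{Rm1} proved that in a presentation with $n$ generators and $m<n$ relators, some $n-m$ of the generators form a basis of a free subgroup. There are versions for soluble, nilpotent and pro-$p$ groups \cite{Rm1,Rm2} and for products of groups \cite{Rm6,RW}. Krasnikov \cite[Theorem 2]{Kr2} obtained a version for the series (\ref{series}), assuming that $F/N$ is both soluble and right-orderable and that $N$ is invariant under elementary endomorphisms; see \cite{Kr1} for free $F$. Our main result is the following.

\begin{theorem}\label{main}
Suppose that $F/N$ is right-orderable, or torsion-free soluble, or, more generally, residually in $\cC$. Let $R$ be the normal closure in $F$ of elements $r_1,\ldots,r_m\in N$, $m<n$. Then there is a set $J$ with $|J|\geqslant n-m$ such that $H_J\cap RN_{kl}=H_J\cap N_{kl}$ for all terms of {\rm(\ref{series})}.
\end{theorem}

Thus, for torsion-free $F/N$, either of Krasnikov's two conditions on $F/N$ suffices alone, and no invariance of $N$ is required. The group $N$ is free, so the series (\ref{series}) has trivial intersection and we also get $H_J\cap R=1$. For example, if the $A_i$ are right-orderable and the relators lie in the Cartesian subgroup, then $n-m$ of the factors generate their free product in $F/R$. (The Freiheitssatz for a single arbitrary relator over right-orderable factors is due to Chen and Lodha \cite{CL}.)

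The bound $n-m$ is sharp, and the theorem fails if torsion is allowed in $F/N$. We do not settle the case of an arbitrary torsion-free $F/N$. Proposition \ref{zd} shows that this case, even for $n=3$ and $m=1$, would imply the zero-divisor conjecture for integral group rings. That conjecture is open, and its analogue in positive characteristic is false \cite{OA,Iv}.

Solubility is used in \cite{Kr2} to triangularize the matrix of Fox derivatives by means of the Ore condition. For a right-orderable group it is not even known whether the group ring embeds in a division ring (Mal'cev's problem; see \cite{MD}). We count von Neumann dimensions in triangular, non-unitary representations of $F/R$ instead. A central limit theorem shows that in high tensor powers of such a representation the initial part of a nonzero operator has almost full rank. This takes the place of division.

\section{Preliminaries on Fox derivatives}
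\noindent Call an index $i$ \emph{ordinary} if $N\cap A_i=1$. For every other $i$ fix a generator $x_i$ of $A_i$. Let $\varepsilon$ be the augmentation of $\C[F]$. The left Fox derivatives are the linear maps $D_i\colon\C[F]\to\C[F]$ such that
\[
D_i(uv)=D_i(u)\varepsilon(v)+uD_i(v),\qquad D_i(A_j)=0\quad(j\neq i),
\]
with $D_i(a)=a-1$ for $a\in A_i$ if $i$ is ordinary, and $D_i(x_i)=1$ otherwise. Put $D=(D_1,\ldots,D_n)$. For every ideal $\fk\subseteq\ker\varepsilon$ we have
\begin{equation}\label{drop}
D_i(\fk^{l+1})\subseteq\fk^l.
\end{equation}
For a ring $\cS$, we regard $\cS^J$ as the set of rows in $\cS^n$ that vanish outside $J$.

In this section $K\leqslant N$ is normal in $F$, and $H=H_J$, $\Gamma=F/K$, $\Gamma_H=HK/K$. The following facts are known. Part (b) contains the Magnus--Shmel'kin embedding \cite{Sh}, and (c) is essentially a case of \cite[Theorem 3]{Kr2}.

\begin{lemma}\label{graph}
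{\rm(a)} The group $K$ is free, and $H\cap K$ is a free factor of $K$.

{\rm(b)} The map $D$ induces an embedding of $\Z[\Gamma]$-modules $\partial\colon K/[K,K]\to\Z[\Gamma]^n$. The preimage of $\Z[\Gamma_H]^J$ is the image of $H\cap K$. Both assertions remain true after tensoring with $\C$.

{\rm(c)} If $v\in K$ and $\partial v\in\Z[\Gamma]^J$, then $v\in(H\cap K)^F[K,K]$, where $(H\cap K)^F$ denotes the normal closure.
\end{lemma}
\begin{proof}
Form a graph $X$ whose vertices are the elements $g\in\Gamma$ and, for each ordinary $i$, the cosets $gA_i$. Its edges are the pairs $(g,i)$. The edge $(g,i)$ goes from $gA_i$ to $g$ if $i$ is ordinary, and from $g$ to $gx_i$ otherwise. The same construction with $F$ in place of $\Gamma$ gives a tree, on which $K$ acts freely with quotient $X$. Hence $K=\pi_1(X,1)$, and $K/[K,K]$ is the group of $1$-cycles of $X$. The cycle traced by $v\in K$ is $\partial v$.

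The edges with $i\in J$ form a disjoint union of translates of the connected subgraph with edge set $\Gamma_H\times J$. This subgraph has fundamental group $H\cap K$. All assertions follow.
\end{proof}

Let $\omega(K)$ be the augmentation ideal of $\C[K]$, let $\fk=\omega(K)\C[F]$, and let $M=\C\otimes K/[K,K]$. As $K$ is free, Magnus's theorems (see \cite{Fx}) give
\begin{equation}\label{magnus}
K\cap(1+\omega(K)^l)=\gamma_lK,\qquad \omega(K)^l/\omega(K)^{l+1}=M^{\otimes l}.
\end{equation}
Consequently $\fk^l/\fk^{l+1}=M^{\otimes l}\otimes\C[\Gamma]$.

\begin{lemma}\label{fox}
Let $l\geqslant1$, and let $f\in\omega(K)^l$ have class $\bar f\in M^{\otimes l}$. Then the class of $D(f)$ in $(\fk^{l-1}/\fk^l)^n=M^{\otimes(l-1)}\otimes\C[\Gamma]^n$ is $(1\otimes\partial)\bar f$. In particular, it is nonzero if $\bar f\neq0$.
\end{lemma}
\begin{proof}
The ideal $\omega(K)^l$ is spanned by the products $u(v-1)$ with $u\in\omega(K)^{l-1}$ and $v\in K$. We have $D(u(v-1))=uD(v)$, and $\partial$ is injective.
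\end{proof}

\section{The freedom theorem for one defining relation}
\noindent If a group $G$ acts on a complex Lie algebra $L$, we write $U(L)\rtimes G$ for the skew group ring over the enveloping algebra. Actions on graded Lie algebras are assumed to preserve degrees. If $L$ is nilpotent, then $U(L)$ is a directed union of Noetherian domains, so it has an Ore division ring of fractions $\mathcal D(L)$.

\begin{lemma}\label{domain}
Let $G\in\cC$. If $L$ is nilpotent, then $\mathcal D(L)\rtimes G$ is a domain. If $L$ is positively graded, then $U(L)\rtimes G$ is a domain.
\end{lemma}
\begin{proof}
A crossed product of a division ring with a torsion-free elementary amenable group is a domain, by Kropholler, Linnell and Moody \cite{KLM} (see also \cite{LS}). A crossed product of a domain with a right-orderable group is a domain, by the unique product property. This proves the first assertion. For the second, note that any two nonzero elements remain nonzero in $U(L/L_{>c})\rtimes G$ for large $c$.
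\end{proof}

\begin{lemma}\label{factor}
Let $G\in\cC$ act on a positively graded Lie algebra $L$. Let $G'$ be a subgroup whose right cosets admit a $G$-invariant linear order, and let $L'$ be a graded $G'$-invariant subalgebra. Put $\cS=U(L)\rtimes G$ and $\cS'=U(L')\rtimes G'$. If $\alpha\in\cS$, $\beta\in\cS^n$ and $0\neq\alpha\beta\in(\cS')^J$, then $g\beta\in(\cS')^J$ for some $g\in G$.
\end{lemma}
\begin{proof}
By Lemma \ref{domain}, $\beta_i=0$ for $i\notin J$. Choose $i$ with $\beta_i\ne0$, and let $Y\subseteq G$ be the support of $\beta_i$. Decompose $\alpha=\sum\alpha_x$ according to the right cosets $x$ of $G'$. Let $x_-$ and $x_+$ be the least and the greatest cosets that occur.

The component of $\alpha\beta_i$ in the coset $y_+=\max_{g\in Y}x_+g$ is the product of $\alpha_{x_+}$ and a nonzero partial sum of $\beta_i$, so it is nonzero. The same holds for $y_-=\min_{g\in Y}x_-g$. Hence $y_-=y_+$, which forces $x_-=x_+=G'g$ for some $g$.

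Left multiplication by $\alpha g^{-1}\in U(L)\rtimes G'$ is injective and respects the decomposition by right cosets. Therefore all the $g\beta_j$ lie in $U(L)\rtimes G'$. Filter this ring by giving degree $0$ to $L'$ and $G'$, and degree at most $1$ to $L$. By the Poincar\'e--Birkhoff--Witt theorem, the associated graded ring is $U(L'\ltimes L/L')\rtimes G'$, where $L/L'$ is regarded as an abelian ideal. It is a domain by Lemma \ref{domain}, so degrees add under multiplication. Thus each nonzero $g\beta_j$ has degree $0$, that is, lies in $\cS'$.
\end{proof}

Let $r$, $R$, $t$ and $H$ be as in Theorem \ref{one}. Let $K$ be normal in $F$, with $R\leqslant K\leqslant N$ and $\Gamma=F/K\in\cC$. We consider the property
\begin{equation}\label{prop}
H\cap R\gamma_lK=\gamma_l(H\cap K)\quad\text{for all }l\geqslant1.
\end{equation}
Filter $\C[F/R]$ by the images of the powers of $\fk$. By Quillen's theorem \cite{Q}, the associated graded ring is $\cS=U(L)\rtimes\Gamma$, where $L=\bigoplus_l\C\otimes(R\gamma_lK/R\gamma_{l+1}K)$. Let $L'$ be the subalgebra generated by the image of $H\cap K$ in $L_1$, and put $\cS'=U(L')\rtimes\Gamma_H$. The \emph{initial form} of a row over $\C[F/R]$ is its class in $\cS^n$, taken in the least degree in which one of its entries has a nonzero class.

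\begin{lemma}\label{failure}
If {\rm(\ref{prop})} fails, then $D(r)$ has an initial form $\beta$, and $0\neq\alpha\beta\in(\cS')^J$ for some $\alpha\in\cS$.
\end{lemma}
\begin{proof}
Take the least $l$ for which there is $v\in(H\cap R\gamma_{l+1}K)\setminus\gamma_{l+1}(H\cap K)$. Then $l\geqslant 1$ and $v\in\gamma_l(H\cap K)$. Moreover, $\C\otimes\gamma_i(H\cap K)/\gamma_{i+1}(H\cap K)$ embeds in $L_i$ for $i<l$. Filter $\C[H]$ by the powers of $\omega(H\cap K)\C[H]$. By the Poincar\'e--Birkhoff--Witt theorem, its graded component of degree $l-1$ embeds in $\cS'$. Lemma \ref{fox}, applied to $H$, now shows that the class of $D(v)$ in degree $l-1$ is a nonzero element of $(\cS')^J$.

Over $\C[F/R]$ the map $D$ is additive on $R$, and $D(grg^{-1})=gD(r)$. Since $v\in R\gamma_{l+1}K$, formula (\ref{drop}) gives $D(v)\equiv aD(r)$ modulo $\fk^l$ for some $a\in\C[F/R]$. Neither $a$ nor $D(r)$ vanishes modulo $\fk^l$, so they have initial forms $\alpha$ and $\beta$. As $\cS$ is a domain, $\alpha\beta$ is the initial form of $D(v)$.
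\end{proof}

As in \cite{Kr2}, we treat the first segment of the series separately from the others.

\begin{proposition}\label{first}
If $r$ is not conjugate modulo $\gamma_{t+1}N$ to an element of $H$, then {\rm(\ref{prop})} holds for $K=N$.
\end{proposition}
\begin{proof}
Suppose that (\ref{prop}) fails. By Lemmas \ref{failure} and \ref{factor}, we may replace $r$ by a conjugate so that $\beta\in(\cS')^J$. Since $R-1\subseteq\fk^t$, factoring out $R$ does not affect degrees below $t$. Thus $\beta=(1\otimes\partial)\bar r$ by Lemma \ref{fox}, where $\bar r\in M^{\otimes t}$ is the class of $r-1$.

Let $M'\subseteq M$ be spanned by the image of $H\cap N$. Then $\beta\in(M')^{\otimes(t-1)}\otimes\C[\Gamma_H]^J$, so $\bar r\in(M')^{\otimes t}$ by Lemma \ref{graph}(b). A retraction $\varphi\colon N\to H\cap N$ therefore fixes $\bar r$. By (\ref{magnus}), $r\equiv\varphi(r)$ modulo $\gamma_{t+1}N$, a contradiction.
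\end{proof}

\begin{proposition}\label{later}
If $K\leqslant\gamma_tN$ and $H\cap K\leqslant\gamma_{t+1}N$, then {\rm(\ref{prop})} holds.
\end{proposition}
\begin{proof}
The subgroup $(H\cap K)^F[K,K]$ lies in $\gamma_{t+1}N$, so it does not contain $r$. By Lemma \ref{graph}(c), $D_i(r)\ne0$ in $\Z[\Gamma]$ for some $i\notin J$. Hence $\beta$ has degree $0$ and $\beta_i\ne0$. As $\cS$ is a domain, the conclusion of Lemma \ref{failure} is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
If $r$ is conjugate to $h\in H$ modulo $N_{1,t+1}$, then $h$ lies in $RN_{1,t+1}$ but not in $N_{1,t+1}$.

Conversely, suppose there is no such $h$. Put $K_1=N$, and let $K_{k+1}$ be the preimage of the torsion subgroup of the nilpotent group $K_k/R\gamma_{c_k+1}K_k$. Then $RN_k\leqslant K_k$ and $F/K_k\in\cC$. Also $K_2\leqslant\gamma_tN$, since $N/\gamma_tN$ is torsion-free.

We claim that $K_k$ satisfies (\ref{prop}) and that $H\cap K_k\leqslant N_k$. For $k=1$ this is Proposition \ref{first}. Suppose it holds for $k$. Every element of $H\cap K_{k+1}$ has a positive power in $\gamma_{c_k+1}(H\cap K_k)$, and hence lies in that subgroup, because $H\cap K_k$ is free. Thus $H\cap K_{k+1}\leqslant N_{k+1}\leqslant\gamma_{t+1}N$, and Proposition \ref{later} applies to $K_{k+1}$. The claim gives $H\cap RN_{kl}\leqslant\gamma_l(H\cap K_k)\leqslant N_{kl}$.
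\end{proof}

\noindent{\bf Example.} Let $F=\langle a\rangle*\langle b\rangle*\langle c\rangle$ and $H=\langle a,c\rangle$. Map $F$ onto $\langle a,b\mid aba^{-1}=b^{-1}\rangle$ by killing $c$, and let $N$ be the intersection of the kernel with $[F,F]$. Then $\Gamma=F/N$ is soluble and right-orderable, and $N$ meets the factors trivially. Also $N$ is invariant under elementary endomorphisms, since those killing $a$ or $b$ map $[F,F]$ into $N$.

Put $w=aca^{-1}c^{-1}\in H\cap N$, $g=bab^{-1}$ and $r=w\cdot gwg^{-1}$. In $\Gamma$ we have $g\notin\Gamma_H$ and $g^2=a^2$. The support of $\partial r=(1+g)\partial w$ meets two left cosets of $\Gamma_H$, so $r$ is not conjugate into $H$ modulo $N_{12}$. Nevertheless $(1-g)\partial r=(1-a^2)\partial w\ne0$, and so $H\cap RN_{12}\ne H\cap N_{12}$.

\section{The freedom theorem for finitely many defining relations}
\noindent A \emph{tracial algebra} is a von Neumann algebra $\M$ with a faithful normal tracial state $\tau$. An example is the algebra $\mathcal N(G)$ generated by the regular representation $\lambda$ of a group $G$. Put $V=L^2(\M)$. A \emph{subspace} of $V^p$ will mean a closed right $\M$-submodule. It is the range of a projection in $M_p(\M)$, so the vectors from $\M^p$ that it contains are dense in it. Its dimension is the trace of that projection, with $\dim V=1$. The rank $\rk b$ of a matrix $b$ over $\M$ is the dimension of the closure of its range. The rank--nullity formula holds for bounded $\M$-linear maps between subspaces; see \cite{Lu}.

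Let $\Lambda$ be a linearly ordered abelian group. A \emph{grading} of $\M$ is a family of mutually orthogonal projections $e_\mu\in\M$ $(\mu\in\Lambda)$, almost all zero, with sum $1$. The component of $b\in\M$ of degree $\nu$ is $\sum_\mu e_{\mu+\nu}be_\mu$. For $b\neq0$, let $\ini b$ be the nonzero component of least degree, and call this degree the \emph{order} of $b$. Gradings pass to direct sums and to tensor products, where degrees add. The algebra $\mathcal N(G)$ is always placed in degree $0$. For a subspace $Z\subseteq V^p$ put
\[
Z_{\geqslant\mu}=\{z\in Z: e_{\mu'}z=0\text{ for }\mu'<\mu\},\qquad
\ini Z=\bigoplus_\mu\overline{e_\mu Z_{\geqslant\mu}}.
\]

\begin{lemma}\label{initial}
We have $\dim\ini Z=\dim Z$ and $\rk b\geqslant\rk\ini b$.
\end{lemma}
\begin{proof}
Apply the rank--nullity formula to $e_\mu$ on each $Z_{\geqslant\mu}$ and sum over $\mu$. This gives the equality. The inequality follows because $\ini(\ker b)\subseteq\ker(\ini b)$.
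\end{proof}

The next lemma is a version with operator coefficients of Linnell's theorem on right-orderable groups \cite{Li}. Its proof is the projection argument of Helson and Lowdenslager \cite{HL}.

\begin{lemma}\label{order}
Let $B$ be normal in $G$, let $G/B$ be right-ordered, and let $G_+$ be the preimage of the set of elements greater than $1$. In $\M\otimes\mathcal N(G)$, let $\mathcal B=\M\otimes\mathcal N(B)$ and let $\mathcal A$ be the linear span of $\M\otimes\lambda(G_+)$. If $b_0\in\mathcal B$ and $b\in b_0+\mathcal A$, then $\rk b\geqslant\rk b_0$.
\end{lemma}
\begin{proof}
Let $E$ be the trace-preserving conditional expectation onto $\mathcal B$. Let $W$ be the $L^2$-closure of $b\mathcal A$, and let $c$ be the component of $b$ orthogonal to $W$. Since $b\mathcal A\subseteq\mathcal A$, we have $E(c)=b_0$.

We also have $c\mathcal A\subseteq W$. Hence $\tau(c^*ca)=0$ for $a\in\mathcal A$ and, by taking adjoints, for $a\in\mathcal A^*$. The space $\mathcal A+\mathcal B+\mathcal A^*$ is ultraweakly dense, so $c^*c=E(c^*c)$ in $L^1$. Thus the kernel projection $e$ of $c$ belongs to $\mathcal B$, and $b_0e=E(ce)=0$. It follows that $\rk b_0\leqslant1-\tau(e)$, which is the trace of the range projection of $c$. This trace is at most $\rk b$, because $c$ is an $L^2$-limit of right multiples of $b$.
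\end{proof}

Let $\M$ be graded, and let $\fl$ be the span of its homogeneous elements of positive degree. This is a nilpotent associative algebra on which $\tau$ vanishes; we also regard it as a Lie algebra. Let $w$ be a homomorphism from a group $G$ to the invertible elements of degree $0$. Then $G$ acts on $\fl$ by conjugation. For $q\geqslant1$ define a homomorphism
\begin{gather*}
\pi_q\colon U(\fl)\rtimes G\to\M^{\otimes q}\otimes\mathcal N(G),\\
\pi_q(x)=\sum_{i=1}^q1^{\otimes(i-1)}\otimes x\otimes1^{\otimes(q-i)}\otimes 1\quad(x\in\fl),\qquad
\pi_q(g)=w(g)^{\otimes q}\otimes\lambda(g).
\end{gather*}

\begin{lemma}\label{clt}
If $G\in\cC$ and $0\neq y\in U(\fl)\rtimes G$, then $\rk\pi_q(y)\to1$ as $q\to\infty$.
\end{lemma}
\begin{proof}
1) Suppose first that $y\in U(\fl)$. The symmetrization map $\sym$ from the symmetric algebra of $\fl$ to $U(\fl)$ is bijective. So $y$ is the symmetrization of a nonzero polynomial in some elements $x_1,\ldots,x_h\in\fl$, which we may take orthonormal in $V$. Let $d$ be the degree of this polynomial and $P$ its homogeneous part of degree $d$. Put $X_i=q^{-1/2}\pi_q(x_i)$ and $Y_q=q^{-d/2}\pi_q(y)$.

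We have $\tau(x_i)=\tau(x_ix_j)=0$ and $\tau(x_ix_j^*)=\tau(x_j^*x_i)=\delta_{ij}$. It follows that the trace of any word in the $X_i,X_i^*$ tends to the integral of the same word in $\xi_i,\bar\xi_i$ against the standard Gaussian measure $\gamma$ on $\C^h$. This is the algebraic central limit theorem \cite{GW}. To see it, expand the word. Terms that use some tensor position exactly once have trace zero. Of the other terms, those using a position at least three times contribute $O(q^{-1/2})$ in total. The remaining terms give Wick's sum over pairings in the limit.

Let $e$ be the kernel projection of $Y_q$. Let $Q$ be any polynomial in $\xi,\bar\xi$, and let $Q_q$ be the value at $X,X^*$ of a fixed noncommutative lift of $Q$. Since $(1-Q_qY_q)e=e$, we get
\[
\tau(e)\leqslant\|1-Q_qY_q\|_2^2\longrightarrow\int|1-QP|^2\,d\gamma=\int|P^{-1}-Q|^2\,|P|^2d\gamma .
\]
Here we used that $P\ne0$ almost everywhere. The measure $|P|^2\gamma$ has finite exponential moments, so polynomials are dense in its $L^2$-space. That space contains $P^{-1}$, so the last integral can be made arbitrarily small. Hence $\tau(e)\to0$.

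2) Let $B$ be an elementary amenable normal subgroup of $G$ with $G/B$ right-orderable. Suppose that $y=\sum_{g\in S}u_gg$, with $S\subseteq B$ finite and $u_g\in U(\fl)$. Take a finite nonempty set $\Phi\subseteq B$. Left multiplication by $y$ on $\bigoplus_{h\in\Phi}h\mathcal D(\fl)$ is injective by Lemma \ref{domain}. Its $S\Phi\times\Phi$ matrix $T$ has the entry $(gh)^{-1}u_g(gh)\in U(\fl)$ in position $(gh,h)$. Take a left inverse of $T$ and clear denominators. This gives a matrix $T'$ over $U(\fl)$ and a nonzero $u\in U(\fl)$ with $T'T=u\cdot1$.

Put $b=\pi_q(y)$ and $V_q=L^2(\M^{\otimes q})$. The restriction of $b$ to $V_q\otimes\ell^2(\Phi)$ is given by a matrix over $\M^{\otimes q}$. This matrix is obtained from $\pi_q(T)$ by multiplying row $g$ on the left by $w(g)^{\otimes q}$ and column $h$ on the right by $w(h^{-1})^{\otimes q}$. So the closure $W$ of its range has dimension at least $|\Phi|\rk\pi_q(u)$ over $\M^{\otimes q}$.

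Now $W$ lies in $V_q\otimes\ell^2(S\Phi)$, and the projection $P_W$ onto $W$ is dominated by the range projection $P_b$ of $b$. Therefore
\[
\dim W=\sum_{g\in S\Phi}\langle P_W(1\otimes g),1\otimes g\rangle
\leqslant\sum_{g\in S\Phi}\langle P_b(1\otimes g),1\otimes g\rangle=|S\Phi|\rk b.
\]
By 1), $\liminf\rk\pi_q(y)\geqslant|\Phi|/|S\Phi|$. As $B$ is amenable, this ratio can be made arbitrarily close to $1$. (Compare the F{\o}lner argument in \cite{El}.)

3) In general, multiply $y$ on the right by a group element so that the least coset of $B$ meeting its support is $B$ itself. This does not change the rank. Now apply Lemma \ref{order} and 2).
\end{proof}

\begin{lemma}\label{amplify}
Let $\M$ be graded, and let $\rho\colon F\to\M^\times$ be a homomorphism whose values have order $\geqslant0$. Suppose that its degree zero part $w$ factors through a quotient $G=F/N_0\in\cC$. Put $\sigma_q=\rho^{\otimes q}\otimes\lambda$, where $\lambda$ is the regular representation of $G$. Let $d\in\C[F]$ and $\rho(d)\ne0$. Then for large $q$ the element $\sigma_q(d)$ is nonzero and its order is at most that of $\rho(d)$. Moreover, $\rk\ini\sigma_q(d)\to1$.
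\end{lemma}
\begin{proof}
Choose representatives $\hat g\in F$ of the elements $g\in G$, and write $d=\sum d_{v,g}\,v\hat g$ with $v\in N_0$ and $d_{v,g}\in\C$. We have $\rho(v)\in1+\fl$ for $v\in N_0$. Choose linearly independent homogeneous elements $x_1,\ldots,x_h\in\fl$ such that $\log\rho(v)=\sum_it_i(v)x_i$, $t_i(v)\in\C$, for the finitely many $v$ that occur. Regard the $x_i$ as commuting variables, weighted by their degrees, and form the power series
\[
\varphi_g=\sum_vd_{v,g}\exp\Bigl(\sum_it_i(v)x_i\Bigr)\in\C[[x_1,\ldots,x_h]].
\]
Since $\sigma_q(v)=\exp\pi_q(\log\rho(v))$, we have
\begin{equation}\label{expand}
\sigma_q(d)=\sum_g\pi_q(\sym\varphi_g)\,\sigma_q(\hat g).
\end{equation}
The right side is evaluated monomial by monomial; by nilpotence only finitely many terms are nonzero. The same formula with $q=1$ and without the factor $\lambda$ computes $\rho(d)$. In particular, some $\varphi_g$ is nonzero.

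By Dickson's lemma, only finitely many of the monomials occurring in the $\varphi_g$ are minimal under divisibility. The variables have positive weights. So the occurring monomials have a least weight $\nu$, and the weight $\nu$ part $\varphi_{g,\nu}$ of each $\varphi_g$ is a polynomial. The order of $\rho(d)$ is at least $\nu$. By (\ref{expand}), $\sigma_q(d)$ is $\pi_q(y)$ plus terms of degree greater than $\nu$, where $y=\sum_g\sym(\varphi_{g,\nu})g\ne0$. Now apply Lemma \ref{clt}.
\end{proof}

From now on we assume the hypotheses of Theorem \ref{main}, and we put $\fn_k=\omega(N_k)\C[F]$. A homomorphism $\rho$ from $F$ to the invertible elements of a tracial algebra is an \emph{admissible representation} if
\begin{itemize}
\item $\rho(R)=1$, and
\item there is a normal subgroup $N_0\geqslant N$ with $F/N_0\in\cC$ such that $\rho$ kills a power of $\fn_0=\omega(N_0)\C[F]$.
\end{itemize}
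By taking intersections, one can use the same $N_0$ for finitely many representations. Hence finite direct sums and tensor products of admissible representations are admissible.

Let $\fa_{kl}\subseteq\C[F]$ be the intersection of the kernels of all admissible representations that kill $\fn_k^l$. This ideal contains $\fn_k^l$ and $RN_{kl}-1$.

\begin{proposition}\label{count}
Suppose that for $a=1,\ldots,p$ we are given an index $j_a$, integers $k_a,l_a$ and an element $f_a\in\fa_{k_a,l_a+1}$, where $1\leqslant k_1\leqslant\ldots\leqslant k_p$ and $1\leqslant l_a\leqslant c_{k_a}$. Suppose also that
\[
f_a\in\fn_{k_a}^{l_a},\qquad D_{j_a}(f_a)\notin\fa_{k_a,l_a},\qquad D_{j_b}(f_a)=0\quad(b<a).
\]
Then $p\leqslant m$.
\end{proposition}
\begin{proof}
Put $d_a=D_{j_a}(f_a)$ and $s=k_p$. Choose admissible representations $\rho_a$, with a common $N_0$, such that $\rho_a(\fn_{k_a}^{l_a})=0$ and $\rho_a(d_a)\ne0$.

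1) \emph{Gradings.} Order the group $\Lambda=\Z^{s+1}$ of vectors $\nu=(\nu_0,\ldots,\nu_s)$ by the sign of the last nonzero coordinate. Call $(\nu_k,\ldots,\nu_s)$ the \emph{$k$-tail} of $\nu$; tails are ordered by the same rule. Let $\rho$ be a representation in a $\Lambda$-graded algebra whose values have order $\geqslant0$. Define $\rho^{(k)}(u)$ as the sum of the components of $\rho(u)$ whose degrees have zero $k$-tail, and put $\rho^{(s+1)}=\rho$. Each $\rho^{(k)}$ is a homomorphism that kills $\ker\rho$. We call the grading \emph{adapted} if, in addition, $\rho^{(k)}(N_k)=1$ for $0\leqslant k\leqslant s$. This property passes to direct sums and tensor products.

Each $\rho_a$ has an adapted grading, constructed as follows. Start with the chain $V\supseteq0$. For $k=s,s-1,\ldots,0$ in turn, refine every step $W\supseteq W'$ of the current chain by inserting the invariant subspaces $\overline{\rho_a(\fn_k^i)W+W'}$, $i=0,1,\ldots$\,. They reach $W'$, because $\fn_k\subseteq\fn_0$. If the old step has label $(\mu_{k+1},\ldots,\mu_s)$, give the new step from $i$ to $i+1$ the label $(i,\mu_{k+1},\ldots,\mu_s)$. At the end, let $e_\mu$ project onto the orthogonal difference of the step labelled $\mu$.

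Let $k=k_a$ and $l=l_a$. The representation $\rho_a$ kills $\fn_k^l$, and this ideal contains $\fn_{k'}$ for $k'>k$. So every $\mu$ with $e_\mu\ne0$ has $k$-tail $(i,0,\ldots,0)$ with $0\leqslant i\leqslant l-1$. Hence the order of $\rho_a(d_a)$ has $k$-tail at most $(l-1,0,\ldots,0)$. On the other hand, $d_a\in\fn_k^{l-1}$ by (\ref{drop}). So for any adapted grading, the degrees of the components of $d_a$ have $k$-tails at least $(l-1,0,\ldots,0)$.

Fix $\eta>0$ and apply Lemma \ref{amplify} to $\rho=\bigoplus\rho_a$. For large $q$ we obtain an admissible representation $\sigma=\sigma_q$ with an adapted grading such that, for every $a$,
\begin{equation}\label{pivot}
\text{the order of $\sigma(d_a)$ has $k_a$-tail $(l_a-1,0,\ldots,0)$,}\qquad\rk\ini\sigma(d_a)\geqslant1-\eta.
\end{equation}
From now on $\M$ and $V$ refer to $\sigma$.

2) \emph{Spaces of cocycles.} For $0\leqslant k\leqslant s$, let $Z_k$ consist of the $z\in V^p$ such that $z_b=0$ whenever $k_b>k$, and
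\begin{equation}\label{cocycle}
\sum_b\sigma^{(k+1)}(D_{j_b}r_h)\,z_b=0\qquad(h=1,\ldots,m).
\end{equation}
Then $Z_0=0$ and $\dim Z_s\geqslant p-m$. Let $I_k=\{a:k_a=k\}$. It suffices to prove
\begin{equation}\label{step}
\dim Z_k\leqslant\dim Z_{k-1}+\eta|I_k|\qquad(1\leqslant k\leqslant s),
\end{equation}
since this gives $p-m\leqslant\eta p$ for every $\eta>0$.

Fix $k$, put $\theta=\sigma^{(k+1)}$, and use the coarser $\Z$-grading of $\M$ given by the single coordinate $\mu_k$. In this grading the values of $\theta$ have order $\geqslant0$, the degree zero part of $\theta$ is $\sigma^{(k)}$, and the elements of $\theta(\fn_k)$ have order $\geqslant1$. For $a\in I_k$, the element $\theta(D_{j_b}f_a)$ has no components of degree below $l_a-1$. Let $t_{ab}$ be its component of degree $l_a-1$. Then $t_{ab}=0$ for $b<a$. By (\ref{pivot}), the initial part of $t_{aa}$ for the $\Lambda$-grading is $\ini\sigma(d_a)$. So $\rk t_{aa}\geqslant1-\eta$ by Lemma \ref{initial}.

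3) \emph{Equations for initial parts.} Let $z\in(Z_k)_{\geqslant i}$, and let $\bar z$ be its component of degree $i$. We claim that
\begin{equation}\label{triang}
\sum_bt_{ab}\bar z_b=0\qquad(a\in I_k).
\end{equation}
By density we may assume that $z\in\M^p$. Put $l=l_a$, and let $e$ be the projection onto the degrees $i,\ldots,i+l-1$. Then $\theta_e(u)=e\theta(u)e$ is a homomorphism $\C[F]\to e\M e$. It kills $R-1$, $\fn_k^l$ and a power of $\fn_0$. Define
\[
\delta(u)=\sum_b\theta_e(D_{j_b}u)z_b=e\sum_b\theta(D_{j_b}u)z_b,\qquad
\Theta(u)=\begin{pmatrix}\theta_e(u)&\delta(u)\\0&\varepsilon(u)\end{pmatrix}.
\]
By the product rule, $\Theta$ is a representation of $F$ in the corner of $M_2(\M)$ cut out by $\operatorname{diag}(e,1)$. It is trivial on $R$ by (\ref{cocycle}). By (\ref{drop}) it kills $\fn_k^{l+1}$ and a power of $\fn_0$. Since $f_a\in\fa_{k,l+1}$, we conclude that $\delta(f_a)=0$. This is exactly (\ref{triang}).

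Now project $\ini Z_k$ to the coordinates in $I_k$. By (\ref{triang}), the image lies in the kernel of the triangular matrix $(t_{ab})_{a,b\in I_k}$, and this kernel has dimension at most $\eta|I_k|$. Taking components of degree $i$ in (\ref{cocycle}) shows that $\ini Z_k$ satisfies the same equations with $\sigma^{(k)}$ in place of $\sigma^{(k+1)}$. Hence the kernel of our projection lies in $Z_{k-1}$. Since $\dim\ini Z_k=\dim Z_k$, inequality (\ref{step}) follows.
\end{proof}

For $H=H_J$ put $\fh_k=\omega(H\cap N_k)\C[H]$. Call $J$ \emph{$(k,l)$-good} if $\fa_{kl}\cap\C[H]=\fh_k^l$. The inclusion $\supseteq$ always holds.

\begin{lemma}\label{good}
{\rm(a)} Every $J$ is $(1,1)$-good, and subsets of a $(k,l)$-good set are $(k,l)$-good.

{\rm(b)} If $J$ is $(k,l)$-good, then $H\cap RN_{kl}=H\cap N_{kl}$.

{\rm(c)} A $(k,c_k+1)$-good set is $(k+1,1)$-good.

{\rm(d)} Suppose that $J$ is $(k,1)$-good and $(k,l)$-good, but not $(k,l+1)$-good. Then there are $f\in\fa_{k,l+1}\cap\fh_k^l$ and $j\in J$ with $D_j(f)\notin\fa_{kl}$.
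\end{lemma}
\begin{proof}
If $h$ runs over coset representatives of $H\cap N_k$ in $H$, then
\begin{equation}\label{cosets}
\fh_k^l=\bigoplus_h\omega(H\cap N_k)^l\,h .
\end{equation}

(a) The regular representations of the quotients of $F/N$ that lie in $\cC$ are admissible. They separate the elements of $\C[F/N]$, because every finite subset of $F/N$ embeds in such a quotient. Hence $\fa_{11}=\fn_1$, which gives the first assertion. If $J'\subseteq J$, then $H_{J'}\cap N_k$ is a retract of $H\cap N_k$ by Lemma \ref{graph}(a). Together with (\ref{cosets}), this gives the second.

(b) If $v\in H\cap RN_{kl}$, then $v-1\in\fh_k^l$. So $v\in\gamma_l(H\cap N_k)$ by (\ref{cosets}) and (\ref{magnus}).

(c) Let $h_1,\ldots,h_e\in H$ be distinct modulo $N_{k+1}$. As in (b), their differences lie outside $\fh_k^{c_k+1}$. So there is an admissible $\rho$ killing $\fn_k^{c_k+1}$ for which the $\rho(h_i)$ are distinct. The representation $\bigoplus_{q=0}^{e-1}\rho^{\otimes q}$ is admissible and trivial on $N_{k+1}$. The images of the $h_i$ in it are linearly independent: apply the tensor powers of a linear functional separating the $\rho(h_i)$, and use Vandermonde's determinant. This proves (c).

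(d) Take $f\in(\fa_{k,l+1}\cap\C[H])\setminus\fh_k^{l+1}$. Since $\fa_{k,l+1}\subseteq\fa_{kl}$, we have $f\in\fh_k^l$. Write $f=\sum f_hh$ as in (\ref{cosets}). As $J$ is $(k,1)$-good, there is an admissible $\pi$, trivial on $N_k$, in which the finitely many $h$ that occur have linearly independent images. If an admissible $\rho$ kills $\fn_k^{l+1}$, then so does $\rho\otimes\pi$. Thus $\sum\rho(f_hh)\otimes\pi(h)=0$, and every $\rho(f_h)$ is zero.

So all the $f_h$ lie in $\fa_{k,l+1}$. Replace $f$ by one of them that is not in $\omega(H\cap N_k)^{l+1}$. Lemma \ref{fox}, applied to $H$, gives $j\in J$ with $D_j(f)\in\C[H]\setminus\fh_k^l$. As $J$ is $(k,l)$-good, $D_j(f)\notin\fa_{kl}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Start with $J=\{1,\ldots,n\}$ and go through the pairs $(k,l)$ in the order of the series (\ref{series}). We shrink $J$ so that it is good for all the pairs visited so far. By Lemma \ref{good}(a) this holds at the start, and shrinking does not affect the earlier pairs. By Lemma \ref{good}(c), no change is needed in passing from $(k,c_k+1)$ to $(k+1,1)$.

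To pass from $(k,l)$ to $(k,l+1)$, repeat the following while $J$ is not $(k,l+1)$-good: take $f$ and $j$ from Lemma \ref{good}(d), record $(j,k,l,f)$, and delete $j$ from $J$.

Each recorded $f$ lies in $\C[H_J]$ for the current $J$, so its derivatives with respect to all previously deleted indices vanish. The recorded data therefore satisfy the hypotheses of Proposition \ref{count}, and at most $m$ indices are ever deleted. The remaining set is good for all pairs $(k,l)$, and Lemma \ref{good}(b) completes the proof.
\end{proof}

The bound $n-m$ is attained for all $m<n$. Let $F$ be free on $x_1,\ldots,x_n$, let $N$ be the kernel of the map $F\to\Z$ sending every $x_i$ to $1$, and let $r_i=x_ix_{i+1}^{-1}$ for $i\leqslant m$. If $H_J\cap R\leqslant N_{12}$, then $J$ contains at most one of $1,\ldots,m+1$.

Finally, zero divisors obstruct the theorem even when $N$ is the Cartesian subgroup, which is invariant under elementary endomorphisms.

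\begin{proposition}\label{zd}
Let $A$ be a group with an element $g$ of infinite order, and suppose that $\Z[A]$ has zero divisors. Let $F=A*A*A$ and let $N$ be the kernel of $F\to A\times A\times A$. Then there is $r\in N$ whose normal closure $R$ satisfies $H_J\cap RN_{12}\ne H_J\cap N_{12}$ whenever $|J|\geqslant2$.
\end{proposition}
\begin{proof}
Take nonzero $\alpha,\beta\in\Z[A]$ with $\alpha\beta=0$, and let $*$ be the involution inverting group elements. A subscript $i$, taken modulo $3$, denotes the copy of an element in the $i$-th factor. Put $w_i=g_ig_{i+1}g_i^{-1}g_{i+1}^{-1}$, and choose $r\in N$ with
\[
\partial r=\sum_{i=1}^3\beta_i\alpha_{i+1}^*\,\partial w_i .
\]
Since $\alpha\beta=\beta^*\alpha^*=0$, we have
\[
\beta_i^*\alpha_{i+1}\,\partial r=(\beta^*\beta)_i(\alpha\alpha^*)_{i+1}\,\partial w_i .
\]
The left side is the image of an element of $R$, and the right side is the image of an element of $H_{\{i,i+1\}}\cap N$. The $i$-th coordinate of the right side is $(\beta^*\beta(g-1))_i(\alpha\alpha^*(1-g))_{i+1}$. It is nonzero, because $\beta^*\beta$ and $\alpha\alpha^*$ are nonzero and $g-1$ is not a zero divisor. The assertion follows from Lemma \ref{graph}(b).
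\end{proof}

Taking $A=\Z\times\Z/2\Z$ shows that Theorem \ref{main} fails for abelian $F/N$ with torsion. Taking $A$ torsion-free shows that its extension to all torsion-free $F/N$ would imply that $\Z[A]$ is a domain.

\begin{thebibliography}{99}

\bibitem{Mg} W. Magnus, \"Uber diskontinuierliche Gruppen mit einer definierenden Relation (Der Freiheitssatz), J. reine angew. Math., 163 (1930), 141--165.

\bibitem{Rm} N. S. Romanovskii, A freedom theorem for groups with one defining relation in the varieties of solvable and nilpotent groups of given lengths, Mat. Sb., 89(131), N~1 (1972), 93--99.

\bibitem{Ya} G. G. Yabanzhi, A freedom theorem for groups with one defining relation in the variety $\mathfrak N_c\mathfrak A$, Sibirsk. Mat. Zh., 21, N~2 (1980), 215--222.

\bibitem{Km} Yu. A. Kolmakov, A freedom theorem for groups with one defining relation in the variety of polynilpotent groups, Sibirsk. Mat. Zh., 27, N~4 (1986), 67--83.

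\bibitem{Kr1} A. F. Krasnikov, The theorems on freedom for relatively free groups with a relations, arXiv:2112.07937.

\bibitem{Kr2} A. F. Krasnikov, The theorems on freedom for free products with a relations (in Russian), arXiv:2205.00402.

\bibitem{Rm1} N. S. Romanovskii, Free subgroups of finitely presented groups, Algebra i Logika, 16, N~1 (1977), 88--97.

\bibitem{Rm2} N. S. Romanovskii, A generalized freedom theorem for pro-$p$-groups, Sibirsk. Mat. Zh., 27, N~2 (1986), 154--170.

\bibitem{Rm6} N. S. Romanovskii, On a Freiheitssatz for products of groups, Algebra i Logika, 38, N~3 (1999), 354--367.

\bibitem{RW} N. S. Romanovskii, J. S. Wilson, Free product decompositions in images of certain free products of groups, J. Algebra, 310 (2007), 57--69.

\bibitem{CL} L. Chen, Y. Lodha, The Wiegold problem and free products of left-orderable groups, preprint, 2025.

\bibitem{OA} OpenAI, A torsion-free group algebra with zero divisors, preprint, 2026, github.com/openai/math.

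\bibitem{Iv} S. V. Ivanov, Zero divisors in group algebras of torsion-free groups in odd characteristic, arXiv:2610.17662.

\bibitem{MD} N. Mghirbi, S. Douglas, Group algebras that are domains but embed in no division ring, arXiv:2611.36189.

\bibitem{Sh} A. L. Shmel'kin, On free products of groups, Mat. Sb., 79(121) (1969), 616--620.

\bibitem{Fx} R. H. Fox, Free differential calculus. I, Ann. of Math., 57 (1953), 547--560.

\bibitem{KLM} P. H. Kropholler, P. A. Linnell, J. A. Moody, Applications of a new $K$-theoretic theorem to soluble group rings, Proc. Amer. Math. Soc., 104 (1988), 675--684.

\bibitem{LS} P. Linnell, T. Schick, Finite group extensions and the Atiyah conjecture, J. Amer. Math. Soc., 20 (2007), 1003--1051.

\bibitem{Q} D. Quillen, On the associated graded ring of a group ring, J. Algebra, 10 (1968), 411--418.

\bibitem{Lu} W. L\"uck, $L^2$-invariants: theory and applications to geometry and $K$-theory, Springer, 2002.

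\bibitem{Li} P. A. Linnell, Zero divisors and $L^2(G)$, C. R. Acad. Sci. Paris S\'er. I, 315 (1992), 49--53.

\bibitem{HL} H. Helson, D. Lowdenslager, Prediction theory and Fourier series in several variables, Acta Math., 99 (1958), 165--202.

\bibitem{GW} N. Giri, W. von Waldenfels, An algebraic version of the central limit theorem, Z. Wahrsch. Verw. Gebiete, 42 (1978), 129--134.

\bibitem{El} G. Elek, On the analytic zero divisor conjecture of Linnell, Bull. London Math. Soc., 35 (2003), 236--238.

\end{thebibliography}
\end{document}
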